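\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\EuScript M}}
\newcommand{\N}{{\EuScript N}}
\newcommand{\B}{{\EuScript B}}
\newcommand{\Mbar}{\overline{\M}}
\newcommand{\pibar}{\overline{\pi}}
\newcommand{\thetabar}{\overline{\theta}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\so}{\mathfrak{so}(3,\R)}
\newcommand{\di}{\partial}
\def\BT/{B\"acklund transformation}
\def\MA/{Monge-Amp\`ere}

\begin{document}
\title[Commuting Frames and B\"acklund Transformations]{Commuting Frames and B\"acklund Transformations to the Wave Equation}
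\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37K35, 58J72; Secondary 35L10, 58A15}
\keywords{B\"acklund transformations, Darboux integrability, hyperbolic Monge-Amp\`ere systems, Vessiot algebra}

\begin{abstract}
We give a short, self-contained proof of the theorem of Clelland and Ivey relating \BT/s to the wave equation with Darboux integrability at second order. The existence half of that theorem is false as originally stated. We prove it in sharp form, by determining exactly the points near which a transformation exists.
\end{abstract}
\maketitle

\section{Introduction}

A \BT/ turns solutions of one partial differential equation into solutions of another, at the cost of integrating ODEs. A classical example is the system
\begin{equation}\label{liouville}
z_x=u_x-2e^{(u+z)/2},\qquad z_y=-u_y+e^{(u-z)/2}.
\end{equation}
It can be solved for $z$ exactly when $u$ satisfies Liouville's equation $u_{xy}=e^u$, and then $z_{xy}=0$. Liouville's equation also yields to the method of Darboux, because on every solution $u_{xx}-\frac12u_x^2$ depends only on $x$, and $u_{yy}-\frac12u_y^2$ only on $y$.

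Theorem 1 of Clelland and Ivey \cite{CI} asserts that these two properties go together for all hyperbolic \MA/ systems: a normal \BT/ to the wave equation makes the first prolongation Darboux-integrable, and conversely a Darboux-integrable prolongation gives such a transformation near every point. The converse cannot be proved as it stands. Anderson and Fels \cite{AF1,AF3} found a real equation for which it fails everywhere, and in \S\ref{examples} we show that it can fail at individual points even over the complex numbers. We will prove the following corrected statement, in which the data may be either smooth or holomorphic.

\begin{thm}\label{main}
Let $(\M^5,\I)$ be a regular hyperbolic \MA/ system, with $\M$ connected.
\begin{enumerate}
\item[(a)] If a \BT/ with 1-dimensional fibers, normal or not, links $\I$ to the wave equation, then the first prolongation of $\I$ is Darboux-integrable.
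\item[(b)] Conversely, suppose that the first prolongation is Darboux-integrable, and let $\fg$ be its Vessiot algebra. The set of points having a neighborhood linked to the wave equation by a normal \BT/ is
\begin{itemize}
\item all of $\M$, if $\dim\fg\le2$;
\item open and dense, if $\dim\fg=3$ and $\fg\not\cong\so$;
\item empty, if $\fg\cong\so$.
\end{itemize}
\end{enumerate}
\end{thm}

The Vessiot algebra is a Lie algebra of dimension at most 3, constructed in \S\ref{vessiot}. For holomorphic systems it is complex, so the last case does not arise. Theorem \ref{criterion} below describes the set in (b) exactly. We now define the remaining terms.

\begin{defn*}
A {\em hyperbolic \MA/ system} on a 5-manifold $\M$ is a differential ideal $\I$ which locally has as algebraic generators a contact form $\theta$ and two decomposable 2-forms. The kernels of these 2-forms in $\ker\theta$ are the {\em characteristic distributions} $\Delta_1,\Delta_2$.
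\end{defn*}

For a distribution $D$, write $D^{(1)}=D+[D,D]$ and $D^{(2)}=(D^{(1)})^{(1)}$. We call $\I$ {\em regular} if $\Delta_1^{(2)}$ and $\Delta_2^{(2)}$ have locally constant rank. Every system is regular on a dense open set. This customary assumption is left implicit in the statement in \cite{CI}, but it is used in both halves of the proof there, and part (a) is false without it (see \S\ref{singular}).

The wave equation is the system on $\Mbar=\R^5$ generated by
\[
\thetabar=dZ-P\,dX-Q\,dY,\qquad dX\wedge dP,\qquad dY\wedge dQ.
\]

\begin{defn*}
A {\em \BT/} (with 1-dimensional fibers) from $\I$ to the wave equation is a 6-dimensional submanifold $\B\subset\M\times\Mbar$ such that
\begin{enumerate}
\item[(i)] the projections $\pi:\B\to\M$ and $\pibar:\B\to\Mbar$ are submersions;
\item[(ii)] $\thetabar$ is nonzero on the fibers of $\pi$, and $\theta$ is nonzero on the fibers of $\pibar$;
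\item[(iii)] on $\B$, the 2-forms of the two systems have the same span modulo $\theta,\thetabar$.
\end{enumerate}
We say that $\B$ {\em links} the open set $\pi(\B)$ to the wave equation. It is {\em normal} if $d\theta$ and $d\thetabar$ are linearly independent modulo $\theta,\thetabar$.
\end{defn*}

The {\em first prolongation} $\I'$ is the tautological Pfaffian system on the 7-manifold $\M'$ of integral 2-planes of $\I$. It again has two characteristic distributions, which we write down in \S\ref{frames}. It is {\em Darboux-integrable} near a point of $\M'$ if each of them has two first integrals whose differentials are independent modulo the 1-forms of $\I'$. In Theorem \ref{main} this is meant to hold near some point of each fiber of $\M'\to\M$. By Proposition \ref{commuting}, it then holds at all integral planes satisfying a suitable independence condition $dx\wedge dy\neq0$, which is the setting of \cite{CI}.

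\bigskip

We turn to earlier work. Goursat \cite{G} classified the nonlinear equations $u_{xy}=F(x,y,u,u_x,u_y)$ that are Darboux-integrable at second order, and Vessiot \cite{V} explained the classification by means of commuting vector fields and Lie groups. In \cite{CI}, part (a) is proved by a case-by-case study of the torsion of a $G$-structure. The converse is approached through further equivalence calculations and the Cartan-K\"ahler Theorem, which needs analytic data.

The closest work to this paper is that of Anderson and Fels. They construct local transformations when $\dim\fg=3$ and $\fg\not\cong\so$ \cite[Theorem 1.4]{AF1}, and they derive the $\so$ obstruction from a general theory of integrable extensions \cite{AF2,AF3}. Both results rest on the theorem of Anderson, Fels and Vassiliou \cite{AFV} that a Darboux-integrable system is the quotient of a product by a diagonal group action, which is proved by a long sequence of coframe adaptations. Our Lemma \ref{product} is a version of that theorem, and the idea of dividing the product by a subalgebra of codimension one belongs to Anderson and Fels.

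The simplification offered here comes from expressing Darboux-integrability by commuting frames on $\M$ itself. Part (a) then follows by restricting to a hypersurface of $\B$. The product structure follows from the commutativity of flows, as in Lie's theory of reciprocal groups, and one construction handles all dimensions of $\fg$ together. The pointwise criterion of Theorem \ref{criterion} appears to be new. No result of the papers just cited is used. Beyond calculus on manifolds we need only the Frobenius Theorem, the local normal form $dP\wedge dX$ for a closed 2-form of constant rank 2, and the fact that a 3-dimensional Lie algebra is solvable, $\mathfrak{sl}_2$ or $\so$. We write the proofs for smooth data; for holomorphic data, replace $\R$ by $\mathbb C$.

The commuting frames are introduced in \S\ref{frames}. Parts (a) and (b) are proved in \S\ref{forward} and \S\ref{converse}. In \S\ref{examples} we give examples showing that none of the qualifications in Theorem \ref{main} can be removed, and \S\ref{remarks} contains two closing remarks.

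\section{Commuting frames for \MA/ systems}\label{frames}

All constructions are local, and neighborhoods are shrunk without comment. Angle brackets denote linear span.

On $\ker\theta$, the nondegenerate form $d\theta$ is a combination of the two decomposable generators. Hence $\ker\theta=\Delta_1\oplus\Delta_2$, where the summands have rank 2, and $d\theta$ is nonzero on each summand and vanishes on $\Delta_1\times\Delta_2$. Conversely, any such splitting defines a hyperbolic \MA/ system. In terms of brackets,
\begin{equation}\label{basic}
[\Delta_1,\Delta_2]\subset\Delta_1\oplus\Delta_2,\qquad
\operatorname{rank}\Delta_i^{(1)}=3,\qquad
\Delta_i^{(1)}\cap\ker\theta=\Delta_i.
\end{equation}

On a \BT/ $\B$, condition (ii) says that $E=\ker\theta\cap\ker\thetabar$ projects isomorphically onto both contact distributions. Condition (iii) says that the two splittings of $E$ obtained in this way agree. Thus $E=E_1\oplus E_2$ with $\pi_*E_i=\Delta_i$. Exchanging $(X,P)$ with $(Y,Q)$ if necessary, we have $E_i=E\cap\Ft_i$, where
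\[
\Ft_1=\ker dY\cap\ker dQ,\qquad \Ft_2=\ker dX\cap\ker dP
\]
are involutive of rank 4. Both $d\theta$ and $d\thetabar$ vanish on $E_1\times E_2$, so $[E_1,E_2]\subset E$. On $E_i$ we have $d\thetabar=\mu_i\,d\theta$ for a nonvanishing function $\mu_i$. Equivalently,
\begin{equation}\label{mu}
\thetabar=\mu_i\,\theta\quad\text{on }E_i^{(1)}.
\end{equation}
The transformation is normal exactly when $\mu_1\neq\mu_2$.

A vector field $U$ is a {\em symmetry} of a distribution $D$ if $[U,D]\subset D$. The next observation will be applied on $\M$, on $\M'$ and on $\B$.

\begin{lemma}\label{dual}
Let $D_1,D_2$ be rank 2 distributions with $D_1\cap D_2=0$ and $[D_1,D_2]\subset D_1\oplus D_2$.
\begin{enumerate}
\item[(i)] If $f,g$ are first integrals of $D_2$ with $df,dg$ independent on $D_1$, then the frame of $D_1$ dual to $df,dg$ consists of symmetries of $D_2$.
\item[(ii)] A section of $D_1$ which is a symmetry of $D_2$ commutes with any section of $D_2$ which is a symmetry of $D_1$.
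\end{enumerate}
\end{lemma}

\begin{proof}
If $U$ belongs to the dual frame and $W$ is a section of $D_2$, then $[U,W]$ annihilates $f$ and $g$, so its $D_1$-component is zero. In (ii), the bracket lies in $D_1\cap D_2$.
\end{proof}

The integral 2-planes of $\I$ are the sums of a line in $\Delta_1$ and a line in $\Delta_2$. Frames $U_0,U_1$ of $\Delta_1$ and $W_0,W_1$ of $\Delta_2$ therefore give fiber coordinates $(r,t)$ on an open subset of $\M'$, labeling the plane spanned by
\[
U=U_0+rU_1,\qquad W=W_0+tW_1.
\]
The 1-forms of $\I'$ are those that annihilate $D=\langle U,W,\di_r,\di_t\rangle$. By \eqref{basic} we can write $[U,W]\equiv\lambda U_1-\kappa W_1$ modulo $U,W$. Put
\begin{equation}\label{prolonged}
\Delta_1'=\langle U+\kappa\,\di_t,\ \di_r\rangle,\qquad
\Delta_2'=\langle W+\lambda\,\di_r,\ \di_t\rangle.
\end{equation}
Then $[\Delta_1',\Delta_2']\subset D=\Delta_1'\oplus\Delta_2'$, while $[\Delta_1',\Delta_1']$ and $[\Delta_2',\Delta_2']$ are spanned modulo $D$ by the independent vectors $U_1$ and $W_1$. So these are the characteristic distributions of $\I'$. Darboux-integrability means that each has two first integrals whose differentials are independent on the other.

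\begin{prop}\label{commuting}
The prolongation is Darboux-integrable near some point over $m\in\M$ if and only if, near $m$, there are frames $U_0,U_1$ of $\Delta_1$ and $W_0,W_1$ of $\Delta_2$, and functions $x,y$, such that
\begin{equation}\label{comm}
[U_i,W_j]=0,\qquad W_jx=U_iy=0,\qquad U_0x=W_0y=1.
\end{equation}
In that case we can arrange that $U_1x=W_1y=0$, and the prolongation is Darboux-integrable at all integral planes on which $dx\wedge dy\ne0$.
\end{prop}

\begin{proof}
Assume \eqref{comm}. Since $W_j(U_1x)=U_i(W_1y)=0$, we may replace $U_1$ by $U_1-(U_1x)U_0$ and $W_1$ by $W_1-(W_1y)W_0$. The coordinates $(r,t)$ now cover all the planes with $dx\wedge dy\neq0$, and $\kappa=\lambda=0$ in \eqref{prolonged}. The required first integrals are $x,r$ for $\Delta_2'$ and $y,t$ for $\Delta_1'$.

Conversely, let $I_1,J_1$ be the given first integrals of $\Delta_2'$, and $I_2,J_2$ those of $\Delta_1'$. In fiber coordinates around the given point, the first pair is independent of $t$ and the second of $r$, and we may assume that $\di_rJ_1\neq0$ and $\di_tJ_2\neq0$. Define sections $\widehat U$ of $\Delta_1'$ and $\widehat W$ of $\Delta_2'$ by
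\[
\widehat UI_1=\widehat WI_2=1,\qquad \widehat UJ_1=\widehat WJ_2=0.
\]
They commute by Lemma \ref{dual}. Both are tangent to each level set $\{J_1=a,\ J_2=b\}$, which is a graph $r=r_a$, $t=t_b$ over a neighborhood of $m$. From this graph they project to commuting vector fields on $\M$.

The projection of $\widehat U$ is the multiple of $U_0+r_aU_1$ along which the function $x_a=I_1|_{r=r_a}$ has derivative 1. It therefore depends only on $a$; call it $U^a$. Define $W^b$ and $y_b$ likewise. Then
\[
[U^a,W^b]=0,\qquad W^bx_a=U^ay_b=0,\qquad U^ax_a=W^by_b=1.
\]
Distinct values of $a$ give everywhere distinct $r_a$, and hence independent $U^a$. The same is true of $b$. Two values of each give \eqref{comm}.
\end{proof}

\section{Proof of the implication from B\"acklund to Darboux}\label{forward}

Let $\B$ be a \BT/ and let $m=\pi(b)$. We will find, near $m$, a frame $U_0,U_1$ of $\Delta_1$ consisting of symmetries of $\Delta_2$, and a first integral $x$ of $\Delta_2$ with $U_0x=1$. The same argument with the indices exchanged gives $W_0,W_1$ and $y$. Then \eqref{comm} holds by Lemma \ref{dual}(ii), and Theorem \ref{main}(a) follows from Proposition \ref{commuting}. By regularity there are two cases.

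\subsection*{Case 1: $\Delta_2^{(1)}$ is involutive near $m$}
This distribution has two independent first integrals. Their differentials are independent on $\Delta_1$, because $\Delta_1\cap\Delta_2^{(1)}=0$. Now apply Lemma \ref{dual}(i).

\subsection*{Case 2: $\Delta_2^{(2)}$ has rank at least 4 at $m$}
Let $V=\ker\pi_*$. Sections of $\Delta_2$ lift to $E_2$, and all brackets of the lifts lie in $\Ft_2$. So the image of $\Ft_2$ at $b$ contains $\Delta_2^{(2)}$. As $\Ft_2$ has rank 4, it does not contain $V$ at $b$. Thus we may name the functions $X,P$ as $f,g$, in some order, so that $dg\ne0$ on $V$.

Let $\xi_0,\xi_1$ be the frame of $E_1$ dual to $df,dg$, and let $\nu$ be the section of $V$ with $\nu g=1$. By Lemma \ref{dual}(i), $\xi_0$ and $\xi_1$ are symmetries of $E_2$. So is $\nu$, because its bracket with a section of $E_2$ lies in $\pi_*^{-1}\Delta_2=E_2\oplus V$ and annihilates $g$.

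The hypersurface $S=\{g=g(b)\}$ is transverse to $V$, so $\pi$ identifies it with a neighborhood of $m$. The distribution $E_2$ and its symmetries $\xi_0$ and $\xi_1-\nu$ are all tangent to $S$. Under the identification, $E_2$ becomes $\Delta_2$, the two symmetries become the required frame of $\Delta_1$, and $f|_S$ becomes the required function $x$. \qed

\section{Proof of the implication from Darboux to B\"acklund}\label{converse}

In this section $\I$ is regular and its prolongation is Darboux-integrable. Fix $m\in\M$, and choose frames as in \eqref{comm} with $U_1x=W_1y=0$.

\subsection{The Vessiot algebra}\label{vessiot}
Let $\fa$ and $\fb$ be the Lie algebras of vector fields generated, over the constants, by $U_0,U_1$ and by $W_0,W_1$. They commute with each other. Let $F_1$ and $F_2$ be their pointwise spans. We have $\Delta_1^{(1)}\subset F_1\subset\ker dy$, and by regularity $F_1$ coincides near $m$ with one of these two bounds. So $F_1$, and likewise $F_2$, is involutive of constant rank 3 or 4.

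By \eqref{basic}, $\ell_0=\Delta_1^{(1)}\cap\Delta_2^{(1)}$ is a line transverse to $\ker\theta$. Put $\ell_1=\Delta_1\cap F_2$ and $\ell_2=\Delta_2\cap F_1$. Then
\[
F_1=\Delta_1\oplus\ell_0\oplus\ell_2,\qquad F_2=\Delta_2\oplus\ell_0\oplus\ell_1,\qquad F_1+F_2=T\M,
\]
and $\ell_1,\ell_2$ have dimension 0 or 1. At the point $m$, define
\[
\fg=\fg_m=F_1\cap F_2=\ell_0\oplus\ell_1\oplus\ell_2.
\]
(The case $\dim\fg=2$, in which exactly one $\Delta_i$ has two independent first integrals, is the {\em Monge-integrable} case of \cite{CI}.)

For $v\in\fg$, choose $v^\fa\in\fa$ and $v^\fb\in\fb$ with value $v$ at $m$. The fields $v^\fa-v^\fb$ and $w^\fa-w^\fb$ vanish at $m$, and hence so does their bracket $[v^\fa,w^\fa]+[v^\fb,w^\fb]$. We may therefore set
\begin{equation}\label{bracket}
[v,w]=[v^\fb,w^\fb](m)=-[v^\fa,w^\fa](m)\in\fg.
\end{equation}
The first expression involves only the choices made for $\Delta_2$, and the second only those made for $\Delta_1$. By Lemma \ref{dual}(ii) these choices can be varied separately, so the result depends on neither. The Jacobi identity is inherited from $\fb$. This Lie algebra is the {\em Vessiot algebra}.

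The flow of an element of $\fa$ preserves $F_1$ and every element of $\fb$. It therefore carries the Vessiot algebra at one point isomorphically to that at another. The same holds for flows of elements of $\fb$. Since $F_1+F_2=T\M$, the isomorphism class of $\fg_m$ is locally constant.

\begin{lemma}\label{product}
Let $\N_i$ be the leaf of $F_i$ through $m$. The fields
\[
v_1=v^\fb|_{\N_1},\qquad v_2=-v^\fa|_{\N_2}\qquad(v\in\fg)
\]
define free infinitesimal actions of $\fg$ on $\N_1$ and $\N_2$, which commute with $\fa$ and $\fb$ respectively. There is a submersion $\sigma:\N_1\times\N_2\to\M$ with $\sigma(m,m)=m$ such that
\[
\sigma_*(U,W)=U+W\qquad(U\in\fa,\ W\in\fb),
\]
and $\ker\sigma_*$ is spanned by the fields $(v_1,v_2)$.
\end{lemma}

\begin{proof}
Choose elements of $\fa$ forming a basis of $F_1$ at $m$, and let $\Phi_s$ be the composition of their flows for times $s=(s_1,s_2,\dots)$. Then $s\mapsto\Phi_s(m)$ parametrizes $\N_1$. Define $\Psi_t$ in the same way from $\fb$. The maps $\Phi_s$ preserve every element of $\fb$, the maps $\Psi_t$ preserve every element of $\fa$, and the two families commute. Set
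\[
\sigma\big(\Phi_s(m),\Psi_t(m)\big)=\Psi_t\Phi_s(m)=\Phi_s\Psi_t(m).
\]
As a function of its first argument $\sigma$ is a restriction of $\Psi_t$, and as a function of its second it is a restriction of $\Phi_s$. This gives the formula for $\sigma_*$, which shows that $\sigma$ is a submersion.

Next, we have
\[
v_1(\Phi_s(m))=\Phi_{s*}v,\qquad v_2(\Psi_t(m))=-\Psi_{t*}v.
\]
So $v_i$ is tangent to $\N_i$, depends only on $v$, and vanishes nowhere if $v\ne0$. By \eqref{bracket}, $[v_i,w_i]=[v,w]_i$. Finally, $\sigma_*(v_1,v_2)=\Psi_{t*}\Phi_{s*}v-\Phi_{s*}\Psi_{t*}v=0$, and $\ker\sigma_*$ has rank $\dim\N_1+\dim\N_2-5=\dim\fg$.
\end{proof}

\subsection{The existence criterion}

\begin{defn*}
Let $\alpha_1,\alpha_2\in\fg^*$, and put $\fh=\ker(\alpha_1-\alpha_2)$. The pair $(\alpha_1,\alpha_2)$ is {\em admissible} if
\begin{enumerate}
\item[(A1)] $\alpha_i(\ell_i)=0$ and $\fh\cap\ell_i=0$ for $i=1,2$;
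\item[(A2)] $\alpha_1$, $\alpha_2$ and $\alpha_1-\alpha_2$ are nonzero on $\ell_0$;
\item[(A3)] $\alpha_1$ and $\alpha_2$ vanish on $[\fh,\fh]$.
\end{enumerate}
\end{defn*}

For an admissible pair, $\fh$ is a subalgebra of codimension one. If $\dim\fg\le2$, an admissible pair always exists. Indeed, let $(\alpha_1,\alpha_2)$ take the values $(1,2)$, $(0,1)$, $(1,0)$ on generators of $\ell_0,\ell_1,\ell_2$, ignoring any $\ell_i$ that is zero. Then (A1) and (A2) hold, and (A3) is vacuous because $\dim\fh\le1$.

\begin{thm}\label{criterion}
A neighborhood of $m$ is linked to the wave equation by a normal \BT/ if and only if $\fg_m$ has an admissible pair.
\end{thm}

\begin{proof}[Proof of sufficiency]
By (A1), we may extend $\alpha_i$ to $T_m\N_i=\Delta_i+\fg$ so that it vanishes on $\Delta_i$. We first extend this covector to a 1-form $\gamma_i$ on $\N_i$ that annihilates $\Delta_i$.

By (A3) and the Frobenius Theorem, there is a function $\phi_1$ on $\N_1$ with $h_1\phi_1=\alpha_1(h)$ for all $h\in\fh$. The fields $U_j$ commute with the action of $\fh$, so both they and the functions $U_j\phi_1$ descend to the local orbit space $\N_1/\fh$. The fields remain independent there, by (A1). Hence there is a 1-form $\beta$ on $\N_1/\fh$ with $\beta(U_j)=U_j\phi_1$. The covector $d\phi_1-\alpha_1$ at $m$ vanishes on $\fh$ and satisfies these two equations, so we may take it as the value of $\beta$ at the base point. Then $\gamma_1=d\phi_1-\beta$ annihilates $\Delta_1$ and equals $\alpha_1$ at $m$.

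By (A2), $d\beta(U_0,U_1)=\alpha_1([U_0,U_1])\neq0$ at $m$. Since $\N_1/\fh$ has dimension $3-\dim\ell_1\le3$, the closed form $d\beta$ has constant rank 2. Thus $\beta=P\,dX+df$ for functions $X,P,f$ on $\N_1/\fh$. Replacing $\phi_1$ by $\phi_1-f$, and arguing in the same way on $\N_2$, we obtain
\[
\gamma_1=d\phi_1-P\,dX,\qquad \gamma_2=d\phi_2-Q\,dY.
\]
Here $X,P,Y,Q$ are $\fh$-invariant, and $h_2\phi_2=-\alpha_2(h)$, the sign arising from $h_2(m)=-h$. Moreover, $dX\wedge dP\ne0$ on $\Delta_1$ and $dY\wedge dQ\neq0$ on $\Delta_2$.

Now let
\[
\B=(\N_1\times\N_2)/\fh
\]
be the local orbit space of the fields $(h_1,h_2)$, $h\in\fh$. By Lemma \ref{product}, $\sigma$ descends to a submersion $\pi:\B\to\M$ with 1-dimensional fibers. The fields $(U_j,0)$ and $(0,W_j)$ also descend, and they span distributions $E_1,E_2$ which $\pi_*$ maps isomorphically onto $\Delta_1,\Delta_2$. Because $\alpha_1=\alpha_2$ on $\fh$, the function $Z=\phi_1+\phi_2$ descends as well. We obtain a map
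\[
\pibar=(X,Y,Z,P,Q):\B\to\Mbar,\qquad\text{with}\qquad\thetabar=\gamma_1+\gamma_2.
\]

At the base point, the fiber of $\pi$ is spanned by the image of $(v,-v)$ for any $v\in\fg\setminus\fh$. On this vector $\thetabar$ has the value $\alpha_1(v)-\alpha_2(v)\ne0$. Hence $\theta$ and $\thetabar$ are independent, and their common kernel is $E=E_1\oplus E_2$. The forms $dX,dP$ give a coframe of $E_1$ and vanish on $E_2$, and the reverse holds for $dY,dQ$. So $\pibar$ is a submersion, is injective on $E$, and maps $E_1,E_2$ onto the characteristic distributions of the wave equation. Its fibers lie in $\ker\thetabar$ but not in $E$, so $\theta$ is nonzero on them. In particular, $(\pi,\pibar)$ is an immersion, and $\B$ is a \BT/.

Finally, let $c$ span $\ell_0$. The images of $(c,0)$ and $(0,c)$ lie in $E_1^{(1)}$ and $E_2^{(1)}$, so \eqref{mu} gives $\mu_i=\alpha_i(c)/\theta(c)$ at the base point. By (A2), $\B$ is normal.
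\end{proof}

\begin{proof}[Proof of necessity]
We may assume that $\dim\fg=3$, so that $F_1$ and $F_2$ have rank 4. Let $\B$ be a normal \BT/ with $\pi(b)=m$. Lift the frames to sections $\widetilde U_i$ of $E_1$ and $\widetilde W_j$ of $E_2$. The brackets $[\widetilde U_i,\widetilde W_j]$ lie in $E$ and project to zero, so they vanish. The lifts thus generate commuting Lie algebras $\tilde\fa$ and $\tilde\fb$, which are tangent to $\Ft_1$ and $\Ft_2$ and project onto $\fa$ and $\fb$. Comparing ranks, we see that they span $\Ft_1$ and $\Ft_2$, and that $\pi_*:\Ft_i\to F_i$ is an isomorphism.

For $v\in\fg$, let $L_iv$ be its lift to $\Ft_i$ at $b$, and define
\begin{equation}\label{pair}
\alpha_i(v)=\thetabar(L_iv).
\end{equation}
The vector $L_1v-L_2v$ is tangent to the fiber of $\pi$, on which $\thetabar\neq0$. So $v\in\fh$ exactly when $L_1v=L_2v$.

If $v\in\ell_1$, then $L_1v\in E_1$. Hence $\alpha_1(v)=0$, and since $E_1\cap\Ft_2=0$ we have $v\in\fh$ only if $v=0$. The same applies to $\ell_2$, and (A1) follows. If $c$ spans $\ell_0$, then $L_ic\in E_i^{(1)}$, so $\alpha_i(c)=\mu_i\theta(c)$. The $\mu_i$ are nonzero and distinct, which gives (A2).

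For (A3), note that $d\thetabar=dX\wedge dP+dY\wedge dQ$ vanishes on $\Ft_1\times\Ft_2$. For $W\in\tilde\fb$ we therefore have
\[
\widetilde U_i\big(\thetabar(W)\big)=d\thetabar(\widetilde U_i,W)=0,
\]
so $\thetabar(W)$ is a first integral of $\Ft_1$. Given $v,w\in\fh$, let $W,W'\in\tilde\fb$ be lifts of $v^\fb,w^\fb$. Their values at $b$ lie in $\Ft_1\cap\Ft_2$, so at $b$
\[
\alpha_2([v,w])=\thetabar([W,W'])=W\big(\thetabar(W')\big)-W'\big(\thetabar(W)\big)-d\thetabar(W,W')=0.
\]
Exchanging the two sides gives $\alpha_1([v,w])=0$.
\end{proof}

\subsection{General position}
Theorem \ref{criterion} proves the first case of Theorem \ref{main}(b). It also proves the third, because the cross product of two independent vectors in $\R^3$ never lies in their span, so that $\so$ has no 2-dimensional subalgebra. The set in Theorem \ref{main}(b) is open by definition. It remains to find points with admissible pairs arbitrarily close to $m$ when $\dim\fg=3$ and $\fg\not\cong\so$.

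Such a $\fg$ is solvable or $\mathfrak{sl}_2$, so it has a 2-dimensional subalgebra $\fh$. Choose a nonzero $\chi\in\fh^*$ vanishing on $[\fh,\fh]$, and let $\fk=\ker\chi$. Write $\Pi_i=\ell_0+\ell_i=\fg\cap\Delta_i^{(1)}$, and suppose for the moment that
\begin{gather}
\ell_1\not\subset\fh,\qquad \fk\not\subset\Pi_1,\label{G1}\\
\ell_2\not\subset\fh,\qquad \ell_2\not\subset\fk+\ell_1,\qquad
\fk\not\subset\Pi_2,\qquad \fh\cap\Pi_1\not\subset\Pi_2.\label{G2}
\end{gather}
Let $\alpha_i$ be the extension of $\chi$ that vanishes on $\ell_i$. The kernels $\fk+\ell_i$ are distinct, so $\ker(\alpha_1-\alpha_2)=\fh$. Neither kernel contains $\ell_0$, since $\fk\not\subset\Pi_i$. Nor does $\fh$, since otherwise $\fh\cap\Pi_1=\ell_0\subset\Pi_2$. Hence the pair is admissible.

We achieve \eqref{G1} and \eqref{G2} by moving the base point. For $n=\Phi_s(m)\in\N_1$, identify $\fg$ with $\fg_n$ by the Lie algebra isomorphism $v\mapsto v_1(n)=\Phi_{s*}v$. Because $\Phi_s$ preserves $\Delta_2$, the subspaces $\ell_2$ and $\Pi_2$ do not depend on $n$. The subspaces $\ell_1$ and $\Pi_1$ do.

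\begin{lemma}\label{move}
For any plane $\mathfrak p\subset\fg$ and any nonzero $w\in\fg$, the conditions $\ell_1\not\subset\mathfrak p$ and $w\notin\Pi_1$ hold on a dense open subset of $\N_1$.
\end{lemma}

\begin{proof}
Both conditions are open. Since $F_2=\ker dx$, the line $\ell_1$ is spanned by $U_1$. Suppose that on some open set $U_1$ lies in the distribution spanned by the fields $v_1$, $v\in\mathfrak p$. Bracketing with $U_0$ or $U_1$ preserves this distribution, so it contains all iterated brackets of $U_0$ and $U_1$. Then $F_1$ has rank at most 3, a contradiction.

Suppose next that $w_1$ lies in $\Delta_1^{(1)}$ on an open set. By the first part, applied to a plane containing $w$, we have $w_1\notin\Delta_1$ on a smaller open set. There $\Delta_1^{(1)}=\langle U_0,U_1,w_1\rangle$ is involutive, since $w_1$ commutes with $U_0$ and $U_1$. This gives the same contradiction.
\end{proof}

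By the lemma, \eqref{G1} holds at points $m'\in\N_1$ arbitrarily close to $m$. Now start at $m'$ and move along the leaf of $F_2$, with the corresponding identification of Vessiot algebras. This keeps $\ell_1$ and $\Pi_1$ fixed, so \eqref{G1} persists. Apply the lemma, with the indices exchanged, to the planes $\fh$ and $\fk+\ell_1$ and to generators of the lines $\fk$ and $\fh\cap\Pi_1$. We obtain points arbitrarily close to $m'$ at which \eqref{G2} holds too. This completes the proof of Theorem \ref{main}. \qed

\section{Examples}\label{examples}

\subsection{Liouville's equation}
With $p=u_x$ and $q=u_y$, frames satisfying \eqref{comm} are
\begin{align*}
U_0&=\di_x+p\,\di_u+\tfrac12p^2\di_p+e^u\di_q, & U_1&=\di_p,\\
W_0&=\di_y+q\,\di_u+e^u\di_p+\tfrac12q^2\di_q, & W_1&=\di_q.
\end{align*}
At the origin, $\ell_0,\ell_1,\ell_2$ are spanned by $e_0=\di_u$, $e_1=\di_p$, $e_2=\di_q$. Formula \eqref{bracket} gives
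\[
[e_0,e_1]=e_1,\qquad [e_2,e_0]=e_2,\qquad [e_2,e_1]=e_0,
\]
so $\fg\cong\mathfrak{sl}_2$. For the transformation \eqref{liouville} at $z=0$, formula \eqref{pair} gives $\alpha_1=du-2\,dq$ and $\alpha_2=dp-du$. Here $\fh$ is spanned by $e_0+e_2$ and $e_0+2e_1$. Their bracket $2e_0+2e_1+e_2$ is annihilated by both covectors, as (A3) requires.

\subsection{Points with no transformation}
Let $G$ be any 3-dimensional Lie group, and $e_0,e_1,e_2$ any basis of its Lie algebra. Let superscripts $R$ and $L$ denote right- and left-invariant vector fields. On $\R^2\times G$, set
\[
U_0=\di_x,\quad U_1=e_1^R+xe_0^R+x^2e_2^R,\qquad
W_0=\di_y,\quad W_1=e_2^L+ye_0^L+y^2e_1^L.
\]
These fields satisfy \eqref{comm}. At $m=(0,0,1_G)$, both $[U_0,U_1]$ and $[W_0,W_1]$ equal $e_0$, which is outside the span of the four fields. So near $m$ they define a hyperbolic \MA/ system with Darboux-integrable prolongation. One more bracket with $\di_x$ or $\di_y$ shows that both $\Delta_i^{(2)}$ have rank 4, so the system is regular. By \eqref{bracket}, $\fg_m$ is the Lie algebra of $G$, with $\ell_i=\langle e_i\rangle$.

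For $G=SO(3)$, no open set near $m$ is linked to the wave equation by a normal \BT/. (The example of this kind given in \cite{AF1,AF3} is $u_{xy}\sin u=\sqrt{1-u_x^2}\sqrt{1-u_y^2}$.)

Now let $G$ be the real or complex Heisenberg group, with $e_0=[e_1,e_2]$ central. Every 2-dimensional subalgebra contains $e_0$, contrary to (A2). So no neighborhood of $m$ is linked to the wave equation by a normal \BT/. Thus ``open and dense'' in Theorem \ref{main}(b) cannot be improved to ``all of $\M$'', even for holomorphic systems.

\subsection{A system that is not regular}\label{singular}
Consider $u_{xy}=2xu_y/(x^2+y)$ near $(x,y)=(0,1)$. Use $g=q/(x^2+y)$ as a coordinate in place of $q$, and put $T=(x^2+y)\di_u+2x\,\di_p$. Then
\[
\Delta_1=\langle\di_x+p\,\di_u,\ \di_p\rangle,\qquad \Delta_2=\langle\di_y+gT,\ \di_g\rangle.
\]
On $\B=\M\times\R$, with fiber coordinate $w$, set
\[
X=x,\quad Y=y,\quad Z=u+(1-x^2)w,\quad P=p-2xw,\quad Q=(1+y)g.
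\]
Then $\thetabar=\theta+(1-x^2)(dw-g\,dy)$. This is a \BT/, with $E_1=\langle\di_x+p\,\di_u,\di_p\rangle$ and $E_2=\langle\di_y+g(T+\di_w),\di_g\rangle$. It is normal, since $\mu_1=1$ and $\mu_2=(1+y)/(x^2+y)$.

However, $\Delta_2^{(2)}=\langle\di_y,\di_g,\di_u,x\,\di_p\rangle$ drops rank exactly on the hypersurface $x=0$. Every symmetry of $\Delta_2$ is tangent to this hypersurface, so such symmetries cannot span $\Delta_1$ there. By Proposition \ref{commuting}, the prolongation is not Darboux-integrable at any point over $x=0$. Hence Theorem \ref{main}(a) needs the assumption of regularity.

\section{Concluding Remarks}\label{remarks}

\begin{enumerate}
\item We have treated only the existence of transformations. Clelland and Ivey also count the arbitrary functions on which the transformations depend. It would be interesting to recover those counts from the freedom in the choice of the 1-forms $\gamma_i$ and their normal forms.

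\item Proposition \ref{commuting} does not use regularity, but the construction of the Vessiot algebra does. One may ask for a version of Theorem \ref{criterion} at points where the prolongation is Darboux-integrable although some $\Delta_i^{(2)}$ changes rank.
\end{enumerate}

\end{document}
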